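\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A_\ell}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\begin{document}
\title{A short proof of the large time asymptotics for the parabolic
Anderson model with space and time correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, L\^e and Nualart bounded the Lyapunov exponents of the parabolic
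Anderson model with time-fractional noise, written in terms of Brownian
bridges, by a variational quantity. We give a short proof of their theorem.
The occupation measure of a bridge is replaced by a small sample of its
points, after which a union bound takes the place of compactification and
large deviation theory. The singular part of the covariance is removed by a
second moment estimate. No spectral density is needed. We also recover their
bounds on the exponential growth indices and extend the lower one to noise
that is rough in space.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the growth of the moments of the solution to
\begin{equation}\label{SHE}
 \frac{\partial u}{\partial t}=\frac12\Delta u+u\diamond\dot W,
 \qquad u(0,\cdot)=u_0,
\end{equation}
on $\RR_+\times\RR^\ell$, understood in the Skorohod sense. The noise is
centered and Gaussian, with
\[
 \EE[W(\phi)W(\psi)]=\frac1{(2\pi)^\ell}\int_{\RR_+^2}\int_{\RR^\ell}
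 \cF\phi(s,\xi)\overline{\cF\psi(r,\xi)}\,|s-r|^{-\alpha_0}\mu(d\xi)\,ds\,dr.
\]
Here $\cF$ is the spatial Fourier transform and $\mu\ne0$ is a symmetric,
nonnegative, tempered measure, whose inverse Fourier transform we call
$\gamma$. We assume one of the following two conditions.
\begin{itemize}
\item[(H.1)] $\ell=1$ and $\mu(d\xi)=f(\xi)d\xi$, where
$\int_\RR f^2(\xi)(1+\xi^2)^{-1}d\xi<\infty$ and
$f(\xi+\zeta)\le\kappa_0(f(\xi)+f(\zeta))$ for some $\kappa_0$ and all
$\xi,\zeta$.
\item[(H.2)] $\gamma$ is a nonnegative function or measure, and
$\int_{\RR^\ell}(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.
\end{itemize}
We also assume the scaling condition
\begin{itemize}
\item[(S)] $\alpha_0\in[0,1)$, and there is $\alpha\in(0,2)$ with
$\gamma(c\,\cdot)=c^{-\alpha}\gamma$ for all $c>0$.
\end{itemize}
Riesz kernels and one-dimensional white noise fall under (H.2). Fractional
noise with Hurst parameter in $(\frac14,\frac12)$ falls under (H.1), and its
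covariance is a distribution with no sign. Throughout, $n\ge2$ is an integer
and
\[
 a=\frac{4-\alpha-2\alpha_0}{2-\alpha}>1,\qquad
 c_n=\Big(\frac{n-1}2\Big)^{\frac2{2-\alpha}}.
\]

The main theorem of Huang, L\^e and Nualart \cite[Theorem 5.2]{HLN2} states
that independent Brownian bridges $B^j_{0,t}$ from $0$ to $0$ satisfy
\begin{equation}\label{intro}
 \limsup_{t\to\infty}t^{-a}\log\EE\exp\Big\{\sum_{1\le j<k\le n}
 \int_{[0,t]^2}\frac{\gamma(B^j_{0,t}(s)-B^k_{0,t}(r))}{|s-r|^{\alpha_0}}
 \,ds\,dr\Big\}\le nc_n\cE,
\end{equation}
where $\cE=\cE(\alpha_0,\gamma)$ is the variational quantity \eqref{E} below.
They prove it when $\alpha_0>0$ and $\mu$ has a density, and use it to locate
the farthest high peaks of $u$.

The obstacle to \eqref{intro} is that Brownian occupation measures are not
exponentially tight. For Brownian motions and $\gamma\ge0$, Chen \cite{C17}
folds the paths onto a torus; see \cite{CHSS,C19} for stable processes and
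rougher noises. To allow $\gamma$ to change sign, the proof in \cite{HLN2}
passes from bridges to Brownian motions and then, following Donsker and
Varadhan \cite{DV}, to Ornstein--Uhlenbeck processes. It obtains tightness
from Girsanov's theorem, verifies the Kolmogorov--Riesz criterion, and applies
a Feynman--Kac large deviation theorem of \cite{CHSX}. The singularity of
$\gamma$ is handled by moment estimates of all orders from \cite{HLN1}. In
related problems, Mukherjee and Varadhan \cite{MV} compactify the space of
measures modulo translations, and Balan, Chen and Wang \cite{BCW} treat the
wave equation by Gaussian isoperimetry on a growing box.

Our proof uses no compactness. For a smooth covariance, every probability
measure is within $O(m^{-1/2})$ of an average of $m$ point masses, in the norm
defined by the covariance. For a bridge of duration $T$ we take
$m\approx\sqrt T$. Only $e^{o(T)}$ averages are then needed, so a union bound
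over them does not affect the exponential rate. Each average leads to a linear
heat equation, for which it is enough to differentiate the $L^2$ norm. The
singular part of $\gamma$ is controlled by one double integral, which is
finite under both (H.1) and (H.2).

The tools themselves are known. The sampling argument is Maurey's \cite{Pi}.
That a small net of gradients yields a mean-field upper bound is the principle
of Chatterjee and Dembo \cite{CD}; see also \cite{Au}. The $L^2$ estimate is
classical \cite[Appendix 1]{KL}. The passage from second to exponential
moments is the John--Nirenberg argument of Stroock and Varadhan \cite{SV};
L\^e \cite{Le} showed how it can replace computations of high moments. From
\cite{C17,HLN2} we keep the rescaling, the use of H\"older's inequality, the
reduction to one path and the linearization of the squared norm. Our
contribution is to combine these tools so that the steps listed above become
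unnecessary. We prove each tool in the form in which it is used.

Section \ref{sec:pre} fixes the notation, and Section \ref{sec:lyap} proves
\eqref{intro} (Theorem \ref{main}). The last two sections are applications.
Section \ref{sec:FK} transfers the bound to the moments of $u$. Section
\ref{sec:growth} derives the bounds of \cite[Section 6]{HLN2} on the
exponential growth indices, which for nontrivial, compactly supported
$u_0\ge0$ read
\[
 a^{\frac a2}(a+1)^{-\frac{a+1}2}\sqrt{2c_n\cE}
 \le\lambda_*(n)\le\lambda^*(n)\le\sqrt{2c_n\cE}.
\]

\section{Preliminaries}\label{sec:pre}

We write $p_t(x)=(2\pi t)^{-\ell/2}e^{-|x|^2/2t}$, and $C$ for constants that
may change from line to line.

\subsection{The covariance}
Put $\nu=(2\pi)^{-\ell}\mu$. For $\ep>0$ and $\eta\ge0$ let
\[
 \gamma_\ep(x)=\int_{\RR^\ell}e^{i\xi\cdot x-\ep|\xi|^2}\nu(d\xi),\qquad
 \omega_\eta(s)=(\eta+s^2)^{-\alpha_0/2}.
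\]
Condition (S) says that $\nu(cA)=c^\alpha\nu(A)$, so
$\gamma_\ep(cx)=c^{-\alpha}\gamma_{\ep/c^2}(x)$. For a measure $\sigma$ on
$\RR^\ell$ set
\[
 J(\sigma)=\iint\frac{\sigma(d\xi)\,\sigma(d\zeta)}
 {(1+|\xi|^2)(1+|\xi+\zeta|^2)}.
\]
Conditions (H.1) and (H.2) enter only through the next lemma.

\begin{lemma}\label{J}
Under {\rm(H.1)} or {\rm(H.2)}, $J(\nu)<\infty$.
\end{lemma}
\begin{proof}
Under (H.1), the inequality $f(\zeta)\le\kappa_0(f(\xi+\zeta)+f(-\xi))$ gives
\[
 J(\mu)\le\kappa_0\Big(\int\frac{f(\xi)\,d\xi}{1+\xi^2}\Big)^2
 +\pi\kappa_0\int\frac{f^2(\xi)\,d\xi}{1+\xi^2}
 \le2\pi\kappa_0\int\frac{f^2(\xi)\,d\xi}{1+\xi^2}.
\]
Under (H.2), the integral
$\int e^{-s|\xi+\zeta|^2}\nu(d\zeta)=\int e^{-i\xi\cdot x}p_{2s}(x)\gamma(dx)$
is largest at $\xi=0$. Integrating against $e^{-s}ds$ gives
$J(\nu)\le\big(\int(1+|\xi|^2)^{-1}\nu(d\xi)\big)^2$.
\end{proof}

\subsection{Brownian bridges}
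The bridge $B_{0,T}$ from $0$ to $0$ on $[0,T]$ is invariant under time
reversal. On $[0,T/2]$ its law has density
$p_{T/2}(B(T/2))/p_T(0)\le2^{\ell/2}$ with respect to that of a Brownian
motion $B$. Each of its coordinates leaves $[-R,R]$ with probability at most
$2e^{-2R^2/T}$. If $V$ is smooth with bounded derivatives of all orders, the
Feynman--Kac formula gives the kernel of
$\partial_sv=\frac12\Delta v+V(s/T,\cdot)v$ over $[0,T]$ as
\begin{equation}\label{K}
 K_T(x,y)=p_T(y-x)\,\EE\exp\int_0^T
 V\Big(\frac sT,B_{0,T}(s)+x+\frac sT(y-x)\Big)ds.
\end{equation}

For continuous paths $w=(w^1,\dots,w^n)$ on $[0,t]$ let
\[
 Q^\ep_t(w)=\sum_{1\le j<k\le n}\int_{[0,t]^2}
 \omega_0(s-r)\gamma_\ep(w^j(s)-w^k(r))\,ds\,dr,
\]
and let $\mathbf B=(B^1_{0,t},\dots,B^n_{0,t})$. As in \cite{HLN2}, the
expectation in \eqref{intro} means
\[
 M_n(t)=\lim_{\ep\downarrow0}\EE e^{Q^\ep_t(\mathbf B)}.
\]
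To see that the limit exists, expand the exponential and insert the definition
of $\gamma_\ep$. Every term is the integral, against a nonnegative measure, of
$\prod_ie^{-\ep|\xi_i|^2}$ times the characteristic function of a centered
Gaussian vector, which is positive. So the expectation increases as
$\ep\downarrow0$. Adding deterministic paths $y$ only multiplies the
integrands by factors of modulus one, and therefore
\begin{equation}\label{shift}
 \EE e^{Q^\ep_t(\mathbf B+y)}\le M_n(t).
\end{equation}
This comparison also appears in \cite{HLN1,HLN2}.

\subsection{Occupation measures and the variational quantity}
A real, continuous, nonnegative definite function $\Gamma$ on $\RR^{1+\ell}$
defines a semi-inner product
\[
 \langle L,L'\rangle_\Gamma=\iint\Gamma(z-z')L(dz)L'(dz')
\]
on finite signed measures on $[0,1]\times\RR^\ell$. We write
$\langle\cdot,\cdot\rangle_{\eta,\ep}$ when
$\Gamma(s,x)=\omega_\eta(s)\gamma_\ep(x)$.

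Call $L(ds,dx)=L_s(dx)ds$ a \emph{flow} if each $L_s$ is nonnegative with mass
at most one. An example is the occupation measure
$L_w=\int_0^1\delta_{(s,w(Ts))}ds$ of a path $w$ on $[0,T]$. For flows we may
take $\eta=0$. With $\|\cdot\|_1$ the norm of $L^1[-1,1]$, we have
\begin{gather}
 |\langle L,L'\rangle_{0,\ep}-\langle L,L'\rangle_{\eta,\ep}|
 \le\gamma_\ep(0)\|\omega_0-\omega_\eta\|_1,\label{time}\\
 \|L\|^2_{\eta,\ep}=\int_{\RR^\ell}\Big[\int_{[0,1]^2}\omega_\eta(s-r)
 \cF L_s(\xi)\overline{\cF L_r(\xi)}\,ds\,dr\Big]e^{-\ep|\xi|^2}\nu(d\xi).
 \label{norm}
\end{gather}
We use \eqref{norm} as the definition when $\ep=0$. If $\alpha_0=0$ then
$\omega_\eta=1$, and otherwise
$\omega_\eta(s)=C\int_0^\infty e^{-\eta r}e^{-rs^2}r^{\alpha_0/2-1}dr$.
Gaussians are nonnegative definite, so $\omega_\eta$ is too, and the bracket
in \eqref{norm} is nonnegative and increases as $\eta\downarrow0$. Hence
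\begin{equation}\label{mono}
 \|L\|_{\eta,\ep}\uparrow\|L\|_{0,0}\qquad\text{as }\eta,\ep\downarrow0.
\end{equation}

Let $\cA$ be the set of real $g$ on $[0,1]\times\RR^\ell$ such that
$g(s,\cdot)\in W^{1,2}(\RR^\ell)$ and $\|g(s,\cdot)\|_2=1$ for all $s$, and
$\cD(g):=\frac12\int_0^1\|\nabla g(s,\cdot)\|_2^2\,ds<\infty$. Viewing $g^2$
as a flow, set
\begin{equation}\label{E}
 \cE=\sup_{g\in\cA}\big\{\|g^2\|_{0,0}^2-\cD(g)\big\}.
\end{equation}
The first term is the Fourier form of
$\int|s-r|^{-\alpha_0}\gamma(x-y)g^2(s,x)g^2(r,y)\,dx\,dy\,ds\,dr$. Since
$|\cF g^2(s,\xi)|\le\min(1,2\|\nabla g(s,\cdot)\|_2/|\xi|)$, it converges
absolutely and is at most
\[
 \|\omega_0\|_1\Big(\nu(|\xi|\le R)
 +8\cD(g)\int_{|\xi|>R}|\xi|^{-2}\nu(d\xi)\Big).
\]
Taking $R$ large shows that $\cE<\infty$. Replacing $g$ by $c^{\ell/2}g(s,cx)$
multiplies the two terms in \eqref{E} by $c^\alpha$ and $c^2$. Hence $\cE>0$
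and
\begin{equation}\label{Escale}
 \sup_{g\in\cA}\big\{p\|g^2\|^2_{0,0}-\cD(g)\big\}
 =p^{\frac2{2-\alpha}}\cE\qquad(p>0).
\end{equation}

Finally, put $T=c_nt^a$ and $\tilde w(s)=\sqrt{T/t}\,w(ts/T)$. This map sends
bridges on $[0,t]$ to bridges on $[0,T]$. Since
$t^{2-\alpha_0}(T/t)^{\alpha/2}=2T/(n-1)$,
\begin{equation}\label{scale}
 Q^\ep_t(w)=\frac{2T}{n-1}\sum_{j<k}
 \langle L_{\tilde w^j},L_{\tilde w^k}\rangle_{0,\ep T/t}.
\end{equation}

\section{Lyapunov exponents of Brownian bridges}\label{sec:lyap}

We begin with one bridge and a smooth covariance, which need not be
nonnegative or decay at infinity.

\begin{proposition}\label{smooth}
Let $\Gamma$ be real, nonnegative definite and smooth, with bounded
derivatives of all orders, and let $L$ be the occupation measure of $B_{0,T}$.
Then
\[
 \limsup_{T\to\infty}\frac1T\log\EE e^{T\|L\|_\Gamma^2}\le
 \cE_\Gamma:=\sup_{g\in\cA}\big\{\|g^2\|_\Gamma^2-\cD(g)\big\}.
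\]
\end{proposition}

\begin{proof}
We drop the index $\Gamma$ from the norm and take $T\ge2$. Constants depend
only on $\Gamma$ and $\ell$.

\step1 We show that for every probability measure $h$ on
$[0,1]\times\RR^\ell$,
\begin{equation}\label{linear}
 \EE e^{T(2\langle h,L\rangle-\|h\|^2)}\le CT^{3\ell/2}e^{T\cE_\Gamma}.
\end{equation}
Put $V=2\Gamma*h$, so that
$2T\langle h,L\rangle=\int_0^TV(s/T,B_{0,T}(s))ds$ and $|\nabla V|\le C$. Take
a smooth probability density $\phi$ supported in $\{|x|\le1/T\}$ with
$\|\phi\|_2^2\le CT^\ell$, and solve
\[
 \partial_sv=\tfrac12\Delta v+V(s/T,\cdot)v,\qquad v(0)=\phi.
\]
For $|x|,|y|\le1/T$, the integral in \eqref{K} is within $C$ of
$2T\langle h,L\rangle$. Hence
\[
 \EE e^{2T\langle h,L\rangle}
 \le CT^{\ell/2}\iint\phi(x)K_T(x,y)\phi(y)\,dx\,dy
 =CT^{\ell/2}\int\phi\,v(T)
 \le CT^{3\ell/2}\frac{\|v(T)\|_2}{\|v(0)\|_2}.
\]
The function $g(s,\cdot)=v(Ts)/\|v(Ts)\|_2$ belongs to $\cA$. Differentiating
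$\log\|v(s)\|_2$ and integrating by parts, we get
\[
 \frac1T\log\frac{\|v(T)\|_2}{\|v(0)\|_2}
 =\int_0^1\!\!\int_{\RR^\ell}Vg^2\,dx\,ds-\cD(g)
 =2\langle h,g^2\rangle-\cD(g)\le\|h\|^2+\cE_\Gamma.
\]
This proves \eqref{linear}.

\step2 Let $U=[0,1]\times[-T^2,T^2]^\ell$ and $m=\lceil\sqrt T\rceil$. Let
$\mathcal N$ be the set of measures $\frac1m\sum_{i=1}^m\delta_{z_i}$ with all
$z_i$ in $U\cap T^{-1}\mathbb Z^{1+\ell}$. Then
$\log|\mathcal N|\le C\sqrt T\log T$. We claim that every probability measure
$L'$ on $U$ satisfies
\begin{equation}\label{net}
 \min_{h\in\mathcal N}\|L'-h\|^2\le C/\sqrt T.
\end{equation}
Draw $z_1,\dots,z_m$ independently from $L'$. The vectors $\delta_{z_i}-L'$
are independent and centered, so
\[
 \EE\Big\|L'-\frac1m\sum_{i=1}^m\delta_{z_i}\Big\|^2
 =\frac{\Gamma(0)-\|L'\|^2}m\le\frac{\Gamma(0)}m.
\]
Choose a sample for which the squared norm is at most $\Gamma(0)/m$, and round
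its coordinates toward zero onto the lattice. Rounding $z$ to $z'$ costs
$\|\delta_z-\delta_{z'}\|^2=2(\Gamma(0)-\Gamma(z-z'))\le C/T$, so \eqref{net}
follows from the triangle inequality.

\step3 Outside an event of probability at most $2\ell e^{-2T^3}$, the measure
$L$ is carried by $U$. On the exceptional event we use $\|L\|^2\le\Gamma(0)$.
Off it we use \eqref{net} and the identity
$\|L\|^2=2\langle h,L\rangle-\|h\|^2+\|L-h\|^2$. Thus
\[
 \EE e^{T\|L\|^2}\le2\ell e^{T\Gamma(0)-2T^3}
 +e^{C\sqrt T}\sum_{h\in\mathcal N}\EE e^{T(2\langle h,L\rangle-\|h\|^2)}.
\]
By \eqref{linear}, the last term is at most
$\exp\{T\cE_\Gamma+C\sqrt T\log T\}$.
\end{proof}

The second proposition will remove the high spatial frequencies.

\begin{proposition}\label{rough}
For every $\theta>0$ there is $\kappa>0$ with the following property. Let
$\sigma$ be a finite measure with $18J(\sigma)\le\kappa^2$, and let
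$F(s,x)=\int e^{i\xi\cdot x}c(s,\xi)\sigma(d\xi)$ be real, where $c$ is
measurable and $|c|\le1$. Then for all $T>0$,
\[
 \EE\exp\int_0^TF(s,B_{0,T}(s))\,ds\le2^{\ell/2}e^{\theta(T+1)}.
\]
\end{proposition}

\begin{proof}
Choose $\kappa$ so that $\sum_{k\ge1}2^{-k}e^{6k\kappa}\le e^\theta$. Let $B$
be a Brownian motion with filtration $(\mathcal G_s)$, and let
$A_r=\int_0^rF(s,B(s))ds$. Fix $s\le r\le s+1$ in $[0,T]$ and a stopping time
$\tau$ with values in $[s,r]$. By the strong Markov property,
\begin{equation}\label{second}
 \EE[(A_r-A_\tau)^2\mid\mathcal G_\tau]
 \le2\iint\!\int_{0<s_1<s_2<1}
 e^{-\frac{s_1}2|\xi+\zeta|^2-\frac{s_2-s_1}2|\xi|^2}
 ds_1ds_2\,\sigma(d\xi)\sigma(d\zeta)\le\kappa^2,
\end{equation}
because $\int_0^1e^{-s|\xi|^2/2}ds\le3/(1+|\xi|^2)$.

Let $\tau_k$ be the first time from $s$ on at which $A-A_s$ equals $3k\kappa$,
and let $P_k=\PP(\tau_k\le r\mid\mathcal G_s)$. Since $A$ is continuous, on
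$\{\tau_{k+1}\le r\}$ we have $\tau_k\le r$ and
\[
 3\kappa\le|A_r-A_{\tau_k}|+|A_r-A_{\tau_{k+1}}|.
\]
So \eqref{second} gives $3P_{k+1}\le P_k+P_{k+1}$, and $P_k\le2^{-k}$. Thus,
given $\mathcal G_s$, the variable $(A_r-A_s)/3\kappa$ is stochastically
dominated by one that takes the value $k\ge1$ with probability $2^{-k}$. It
follows that $\EE[e^{2(A_r-A_s)}\mid\mathcal G_s]\le e^\theta$, and by
iteration $\EE e^{2A_{T/2}}\le e^{\theta(T+1)}$.

The same bound holds for $F(T-s,x)$. Now separate the two halves of the bridge
by the Cauchy--Schwarz inequality, reverse time in the second half, and use
the density bound $2^{\ell/2}$ on each.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(S)} and either {\rm(H.1)} or {\rm(H.2)}. Then $M_n(t)<\infty$ for
all $t>0$, and
\[
 \limsup_{t\to\infty}t^{-a}\log M_n(t)\le
 n\Big(\frac{n-1}2\Big)^{\frac2{2-\alpha}}\cE.
\]
\end{theorem}

\begin{proof}
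Let $T=c_nt^a$ and let $L^j$ be the occupation measures of independent bridges
$B^j_{0,T}$. By \eqref{scale},
\[
 M_n(t)=\lim_{\ep'\downarrow0}\EE e^{X},\qquad
 X=\frac{2T}{n-1}\sum_{j<k}\langle L^j,L^k\rangle_{0,\ep'}.
\]
Fix $\theta>0$ and $p,q>1$ with $\frac1p+\frac1q=1$. For $0<\ep'<\ep$ put
\[
 R_{jk}=nT\big(\langle L^j,L^k\rangle_{0,\ep'}
 -\langle L^j,L^k\rangle_{0,\ep}\big).
\]

\step1 Given $B^2_{0,T}$, we have $qR_{12}=\int_0^TF(s,B^1_{0,T}(s))ds$, where
$F$ has the form required in Proposition \ref{rough} with
\begin{align*}
 \sigma(d\xi)&=qn\|\omega_0\|_1
 \big(e^{-\ep'|\xi|^2}-e^{-\ep|\xi|^2}\big)\nu(d\xi),\\
 c(s,\xi)&=\frac1{\|\omega_0\|_1}\int_0^1\omega_0\Big(\frac sT-r\Big)
 e^{-i\xi\cdot B^2_{0,T}(Tr)}dr.
\end{align*}
Since $\sigma\le C(1-e^{-\ep|\xi|^2})\nu$, Lemma \ref{J} and dominated
convergence show that $J(\sigma)\to0$ as $\ep\downarrow0$, uniformly in
$\ep'$. We may therefore fix $\ep$ so that
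\[
 \EE e^{qR_{12}}\le2^{\ell/2}e^{\theta(T+1)}
 \qquad\text{for all }T>0\text{ and }\ep'<\ep.
\]

\step2 Let $\bar R$ be the average of the $\binom n2$ variables $R_{jk}$. By
convexity, $\EE e^{q\bar R}\le\EE e^{qR_{12}}$. For $\eta>0$, the bound
\eqref{time} and the inequality $2\langle L,L'\rangle\le\|L\|^2+\|L'\|^2$ give
\[
 X\le T\sum_{j=1}^n\|L^j\|^2_{\eta,\ep}
 +nT\gamma_\ep(0)\|\omega_0-\omega_\eta\|_1+\bar R.
\]
By H\"older's inequality and independence,
\[
 \log M_n(t)\le\frac np\log\EE e^{pT\|L^1\|^2_{\eta,\ep}}
 +nT\gamma_\ep(0)\|\omega_0-\omega_\eta\|_1+\theta(T+1)+\ell<\infty.
\]
Apply Proposition \ref{smooth} to $\Gamma(s,x)=p\,\omega_\eta(s)\gamma_\ep(x)$.
By \eqref{mono} and \eqref{Escale}, $\cE_\Gamma\le p^{2/(2-\alpha)}\cE$, so
\[
 \limsup_{t\to\infty}\frac1T\log M_n(t)\le np^{\frac\alpha{2-\alpha}}\cE
 +n\gamma_\ep(0)\|\omega_0-\omega_\eta\|_1+\theta.
\]
Let $\eta\downarrow0$, and then $\theta\downarrow0$ and $p\downarrow1$.
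\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 5.2]{HLN2}. It also covers singular
$\mu$ and time-independent noise ($\alpha_0=0$), which are excluded there.
\end{remark}

\section{Feynman--Kac formula for the moments}\label{sec:FK}

From now on we keep the hypotheses of Theorem \ref{main}, and assume that
$u_0\ge0$ and $p_t*u_0(x)<\infty$ for all $t>0$ and $x$. Let $\PP_t^{y,x}$ be
the law of the bridge from $y$ to $x$ on $[0,t]$. The measure
\[
 P_{t,x}=\int_{\RR^\ell}u_0(y)p_t(x-y)\,\PP_t^{y,x}\,dy
\]
has mass $f_0=p_t*u_0(x)$. Let $d!f_d(s_1,y_1,\dots,s_d,y_d)$ be the density
of $(w(s_1),\dots,w(s_d))$ under $P_{t,x}$. Denote by $\mathcal H$ the Hilbert
space of the noise and by $I_d$ its multiple integrals. We use the standard
chaos description of \eqref{SHE} \cite{HN,HHNT}: if
$\sum_dd!\|f_d\|^2_{\mathcal H^{\otimes d}}<\infty$ for all $(t,x)$, then
$u(t,x)=\sum_dI_d(f_d)$ is the unique mild solution. The formula below is
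known \cite[Proposition 4.3]{HLN2}; we derive it from the finiteness of
$M_n(t)$.

\begin{proposition}\label{FK}
The chaos series converges, $u(t,x)\ge0$, and
\[
 \EE u^n(t,x)=\lim_{\ep\downarrow0}\int e^{Q^\ep_t}\,dP_{t,x}^{\otimes n}
 \le(p_t*u_0(x))^nM_n(t).
\]
\end{proposition}

\begin{proof}
Put $\psi_w(s,y)=\mathbf 1_{[0,t]}(s)p_\ep(y-w(s))$ and
\[
 u_\ep=\int\exp\big\{W(\psi_w)-\tfrac12\|\psi_w\|_{\mathcal H}^2\big\}
 P_{t,x}(dw)\ge0.
\]
Since $\sum_{j<k}\langle\psi_{w^j},\psi_{w^k}\rangle_{\mathcal H}=Q_t^\ep(w)$,
we have $\EE u_\ep^n=\int e^{Q^\ep_t}dP_{t,x}^{\otimes n}$. By \eqref{shift}
this is at most $(p_t*u_0(x))^nM_n(t)$.

The $d$th chaos kernel of $u_\ep$ is
$\frac1{d!}\int\psi_w^{\otimes d}P_{t,x}(dw)$, that is, $f_d$ convolved with
$p_\ep$ in each space variable. Its Fourier transform is
$e^{-\ep\sum|\xi_i|^2/2}\cF f_d$. Monotone convergence gives
$\sum_dd!\|f_d\|^2=\lim\EE u_\ep^2<\infty$, and dominated convergence then
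gives $u_\ep\to u(t,x)$ in $L^2$. Each moment of $u_\ep$ is bounded in $\ep$,
so all moments converge.
\end{proof}

H\"older's inequality and Theorem \ref{main} now yield
\cite[Corollary 5.4]{HLN2}.

\begin{corollary}\label{cor}
If $u_0$ is not almost everywhere zero, then
\[
 \limsup_{t\to\infty}t^{-a}\log\sup_{x^1,\dots,x^n}
 \frac{\EE\prod_{j=1}^nu(t,x^j)}{\prod_{j=1}^np_t*u_0(x^j)}\le nc_n\cE.
\]
\end{corollary}

\section{Exponential growth indices}\label{sec:growth}

Suppose that $u_0$ is not almost everywhere zero. With
$S_t(\lambda)=t^{-a}\sup_{|x|\ge\lambda t^{(a+1)/2}}\log\EE u^n(t,x)$, the
indices are
\[
 \lambda_*(n)=\sup\{\lambda>0:\liminf_{t\to\infty}S_t(\lambda)>0\},\qquad
 \lambda^*(n)=\inf\{\lambda>0:\limsup_{t\to\infty}S_t(\lambda)<0\}.
\]

\subsection{Upper bound for $\lambda^*(n)$}
This deduction follows \cite{HLN2}. Let $b=2a/(a+1)$ and
\[
 g_\beta(\lambda)=\min_{r\ge0}\big\{\tfrac12(\lambda-r)^2+\beta r^b\big\}.
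\]
On $[0,\infty)$ this function is convex and vanishes only at $0$, so it is an
increasing bijection of $[0,\infty)$. It increases to $\lambda^2/2$ as
$\beta\to\infty$.

\begin{theorem}
If $\int e^{\beta|y|^b}u_0(y)dy<\infty$ for some $\beta>0$, then
$\lambda^*(n)\le g_\beta^{-1}(c_n\cE)$. If this holds for every $\beta>0$,
then $\lambda^*(n)\le\sqrt{2c_n\cE}$.
\end{theorem}

\begin{proof}
For $|x|\ge\lambda t^{(a+1)/2}$ and all $y$ we have
$|x-y|^2/2t+\beta|y|^b\ge t^ag_\beta(\lambda)$. Hence
$p_t*u_0(x)\le Ce^{-t^ag_\beta(\lambda)}$ for $t\ge1$, and Corollary \ref{cor}
gives $\limsup_tS_t(\lambda)\le n(c_n\cE-g_\beta(\lambda))$.
\end{proof}

\subsection{Lower bound for $\lambda_*(n)$}
In \cite[Theorem 6.3]{HLN2} the next bound is proved under (H.2) and a growth
condition on $p_t*u_0$. We use the same strategy, in which the paths stay
together for a fraction $\rho$ of the time and then travel to $x$. Jensen's
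inequality and \eqref{mono} allow us to omit all estimates of the
regularization error.

\begin{theorem}\label{lower}
Let $\lambda\ge0$, $0<\rho<1$ and $|x_t|=\lambda t^{(a+1)/2}$. Then
\begin{equation}\label{low}
 \liminf_{t\to\infty}t^{-a}\log\EE u^n(t,x_t)\ge
 n\Big(\rho^ac_n\cE-\frac{\lambda^2}{2(1-\rho)}\Big).
\end{equation}
Consequently $\lambda_*(n)\ge a^{a/2}(a+1)^{-(a+1)/2}\sqrt{2c_n\cE}$.
\end{theorem}

\begin{proof}
Fix $g\in\cA$ and $\eta,\ep>0$. Let $T=c_nt^a$ and
$\Gamma(s,x)=\omega_\eta(s)\gamma_\ep(x)$. Let $h$ be the flow with density
$\mathbf 1_{[0,\rho]}(s)g^2(s/\rho,x)$, and put $V=2\Gamma*h$.

\step1 Put $Z=\int e^{2T\langle h,L_{\tilde w}\rangle_\Gamma}P_{t,x_t}(dw)$,
and let $\bar L$ be the mean of $L_{\tilde w}$ under the probability measure
$Z^{-1}e^{2T\langle h,L_{\tilde w}\rangle_\Gamma}P_{t,x_t}(dw)$. Apply
Jensen's inequality under the $n$-fold product of this measure. By
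\eqref{scale} and \eqref{mono}, whenever $\ep'T/t<\ep$,
\[
 \frac1n\log\int e^{Q_t^{\ep'}}dP_{t,x_t}^{\otimes n}
 \ge\log Z+T\|\bar L\|^2_{0,\ep'T/t}-2T\langle h,\bar L\rangle_\Gamma
 \ge\log Z-T\|h\|_\Gamma^2.
\]
By Proposition \ref{FK}, the right side is a lower bound for
$\frac1n\log\EE u^n(t,x_t)$. Writing $\tilde y=\sqrt{T/t}\,y$, we see from
\eqref{K} that
\[
 Z=(T/t)^{\ell/2}\int u_0(y)K_T(\tilde y,\tilde x_t)\,dy.
\]

\step2 Let
$\Lambda(s)=\sup_{\|\phi\|_2=1}\{\int V(s,\cdot)\phi^2-\frac12\|\nabla\phi\|_2^2\}$.
Like $V$, this function is Lipschitz in $s$. We claim that, uniformly for $y$
in bounded sets,
\begin{equation}\label{Klow}
 \log K_T(\tilde y,\tilde x_t)\ge T\int_0^\rho\Lambda(s)ds
 -\frac{\lambda^2t^a}{2(1-\rho)}-o(T).
\end{equation}
Note that $|\tilde y|^2=o(T)$ and $|\tilde x_t|^2=\lambda^2Tt^a=O(T^2)$. We
use the usual device of freezing the potential on blocks (compare
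\cite{CHSX}). Fix $N$ and cut $[0,\rho T]$ into $N$ blocks of length $r+1$.
Put $s_i=i\rho/N$, and choose bounded, compactly supported $\phi_i\ge0$ of
unit norm that attain $\Lambda(s_i)$ to within $1/N$. We bound the
Feynman--Kac kernel from $z$ to $z'$ on three kinds of time interval.

(i) On the first unit of time of block $i$, the kernel is at least
$e^{-\|V\|_\infty}p_1(z'-z)$. For $i\ge2$ this is at least a positive constant
times $\phi_{i-1}(z)\phi_i(z')$. For $i=1$ and $z=\tilde y$ it is at least
$e^{-o(T)}\phi_1(z')$.

(ii) On the rest of block $i$, it is at least $e^{-Cr/N}$ times the kernel of
$e^{rH_i}$, where $H_i=\frac12\Delta+V(s_i,\cdot)$ and $C$ does not depend on
$N$. By the spectral theorem and Jensen's inequality,
$\int\phi_i\,e^{rH_i}\phi_i\ge e^{r(\Lambda(s_i)-1/N)}$.

(iii) The last interval $[\rho T,T]$ has length $T'=(1-\rho)T$. If $Y$ is
Gaussian with covariance $vI$ and any mean, then
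\[
 |\EE V(s,Y)|\le C\int e^{-v|\xi|^2/2}\nu(d\xi)=Cv^{-\alpha/2}.
\]
For a bridge of duration $T'$ we have $v=s(T'-s)/T'$ at time $s$, and
$\int_0^{T'}v^{-\alpha/2}ds=O(T^{1-\alpha/2})$. By Jensen's inequality, the
kernel from $z$ to $\tilde x_t$ is at least
\[
 e^{-o(T)}p_{T'}(\tilde x_t-z)\ge
 \phi_N(z)\exp\Big\{-\frac{|\tilde x_t|^2}{2T'}-o(T)\Big\}.
\]

Composing these kernels gives \eqref{Klow} with
$\frac\rho N\sum_i\Lambda(s_i)-C/N$ in place of the integral. Since $N$ is
arbitrary, the claim follows.

\step3 Testing $\Lambda(s)$ with $g(s/\rho,\cdot)$ gives
$\int_0^\rho\Lambda\ge2\|h\|_\Gamma^2-\rho\cD(g)$. As $u_0$ has positive
integral over some ball, Steps 1 and 2 yield
\[
 \liminf_{t\to\infty}\frac{\log\EE u^n(t,x_t)}{nt^a}\ge
 c_n\big(\|h\|^2_{\eta,\ep}-\rho\cD(g)\big)-\frac{\lambda^2}{2(1-\rho)}.
\]
When $\eta,\ep\downarrow0$, the term $\|h\|^2_{\eta,\ep}$ tends to
$\|h\|_{0,0}^2=\rho^{2-\alpha_0}\|g^2\|_{0,0}^2$. By \eqref{Escale},
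\[
 \sup_{g\in\cA}\rho\big(\rho^{1-\alpha_0}\|g^2\|_{0,0}^2-\cD(g)\big)=\rho^a\cE,
\]
which proves \eqref{low}. For $\rho=a/(a+1)$, the right side of \eqref{low} is
positive whenever $\lambda^2<2c_n\cE\,a^a(a+1)^{-(a+1)}$.
\end{proof}

\begin{remark}
Take $u_0=1$ and $\lambda=0$ in \eqref{low}, and let $\rho\uparrow1$. Since
$\EE u^n(t,0)\le M_n(t)$, the upper limit in Theorem \ref{main} is a limit and
equals $nc_n\cE$. This matching lower bound is announced in
\cite[Remark 5.5]{HLN2}.
\end{remark}

\end{document}
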